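\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NO}{N^{\mathrm{ONG}}}
\newcommand{\NP}{N^{\mathrm{GPA}}}

\title{Short proofs of the phase transitions for\\
geometric preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
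In a geometric preferential attachment graph, each vertex arrives at a random
site and links to one earlier vertex, favouring those that are near and those
of high degree. Jordan and Wade proved that, if the preference for nearness is
strong enough, then the maximum degree is subpolynomial and the limiting degree
sequence is that of the on-line nearest-neighbour graph.

We give a short, self-contained proof of this theorem, including the existence
and tail behaviour of the limit. It rests on the degree sum formula and one
deterministic packing lemma. The argument covers the whole parameter range
conjectured by Jordan and Wade, and gives their two theorems on the
intermediate regime in a few further lines.
\end{abstract}

\section{Introduction}

Manna and Sen \cite{ms} and Flaxman, Frieze and Vera \cite{ffv} proposed models
of growing networks in which a new vertex chooses an old one with probability
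proportional to its degree times a function $F$ of the distance between them.
If $F$ is only mildly singular at $0$ then, under suitable conditions on the
underlying space, the degrees obey the same power law as in the
Barab\'asi--Albert model \cite{jordan}. Jordan and Wade \cite{jw} treated
strongly singular $F$. Their main theorem says that for
$F(z)=\exp\{(\log(1/z))^\gamma\}$, with $\gamma$ large enough, the graph
resembles the \emph{on-line nearest-neighbour graph}, in which each vertex
simply chooses its closest predecessor. They also described the degree sequence
of that graph, and showed that $F(z)=z^{-s}$, with $s$ greater than the
dimension, gives an intermediate phase.

The aim of this paper is to simplify the proof of the main theorem, which is
Theorem~\ref{thm:main} below, together with the theorem on the
nearest-neighbour graph on which it depends. There are two ideas.

The first is that no bound on individual degrees is needed to show that a new
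vertex usually chooses its nearest neighbour. The probability of any other
choice is bounded by an expression that is linear in the degrees. After
averaging over the new site only their sum remains, and that is twice the
number of edges.

The second is that a given site can be the nearest predecessor, up to a factor
$L$, of only $O(L^d)$ later sites on each length scale. This deterministic fact
gives all the upper bounds on degrees, in both graphs and both regimes.

These ideas, with a direct treatment of the limit, replace the Voronoi cell
estimates, the inequalities of Talagrand and of Azuma--Hoeffding type, the
stabilization theory, the stable laws and the stochastic approximation used
in \cite{jw}. We assume no result of \cite{jw}. Beyond elementary probability
and analysis, we quote only Mecke's formula and the Efron--Stein inequality,
both stated in Section~\ref{sec:ong}.

\section{The models and main results}

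\subsection{Notation}

Let $d\in\N:=\{1,2,\ldots\}$. The \emph{sites} $X_0,X_1,\ldots$ are independent,
with a common density $f$ supported on a Borel set $S\subset\R^d$. Our standing
assumption is that
\begin{equation}\label{standing}
\Delta:=\operatorname{diam}(S)<\infty
\quad\text{and}\quad \lambda:=\sup f<\infty .
\end{equation}
In \cite{jw} it is also assumed that $S$ is compact and convex and that
$\inf_S f>0$. References to numbered statements of \cite{jw} are to the arXiv
version of November 2013.

Write $\|\cdot\|$ for the Euclidean norm, $B(x;z)$ for the open ball with centre
$x$ and radius $z$, and $\omega_d$ for the volume of $B(0;1)$. We discard the
null event that the distances between sites are not all positive and distinct.
For $j\geq1$, let $X_{\eta(j)}$ be the closest of $X_0,\ldots,X_{j-1}$ to $X_j$,
and put $Z_j:=\|X_j-X_{\eta(j)}\|$. For $j\geq2$, let $W_j$ be the distance from
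$X_j$ to the second closest.

At time $n\in\N$, each of our graphs has vertices $0,\ldots,n$, and each vertex
$j\geq1$ \emph{sends} one edge, which is \emph{received} by an earlier vertex.
The degree $\deg_n(i)$ counts edges of both kinds, so
\begin{equation}\label{degsum}
\deg_n(i)\geq1 \quad\text{and}\quad \sum_{i=0}^n\deg_n(i)=2n .
\end{equation}
Let $N_n(k)$ be the number of vertices of degree at least $k$, with a
superscript to indicate the graph. The letters $c$ and $C$ denote positive
finite constants, which may change from line to line. They depend only on $d$,
$\Delta$, $\lambda$ and, where relevant, the function $F$ and exponent $s$ below.

\subsection{On-line nearest-neighbour graph}

In the on-line nearest-neighbour graph (ONG), vertex $j$ sends its edge to
$\eta(j)$. To describe the limiting degrees, regard a locally finite set
$\cP\subset\R^d\times[0,1]$ as a collection of sites with arrival times. Call
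$(y,w)\in\cP$ a \emph{child} of $(0,u)$ if $w>u$ and no $(y',w')\in\cP$ has
$w'<w$ and $\|y'-y\|<\|y\|$. Let $\xi(u;\cP)$ be one plus the number of children
of $(0,u)$. With $\cH$ a unit-rate Poisson process on $\R^d\times[0,1]$ and $U$
an independent uniform variable on $[0,1]$, set
\[
\rho_k:=\Pr[\xi(U;\cH)\geq k]
\quad\text{and}\quad \kappa:=\tfrac12\,3^{-d}.
\]

\begin{theorem}\label{thm:ong}
For each $k\in\N$, $n^{-1}\NO_n(k)\to\rho_k$ a.s.\ and in $L^1$, and
$n^{-1}\Exp\NO_n(k)\to\rho_k$. The sequence $\rho_k$ is nonincreasing, with
$\rho_1=1$ and $\sum_{k\in\N}\rho_k=2$, and
\begin{equation}\label{rhobounds}
c\,k^{-1}\re^{-k}\leq\rho_k\leq C\re^{-\kappa k},\qquad k\in\N .
\end{equation}
Moreover, a.s., $\max_{0\leq i\leq n}\deg_n(i)\leq(3/\kappa)\log n$ for all
large $n$.
\end{theorem}

This contains \cite[Theorem 2.1]{jw}. Indeed, \eqref{rhobounds} gives
exponential bounds on both sides, and it places all limit points of
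$-k^{-1}\log\rho_k$ in $[\kappa,1]$. The interval in \cite{jw} has the same right
endpoint, and left endpoint
\[
\tfrac12\log\bigl(1+(4^d-1)^{-1}\bigr)\leq\tfrac12(4^d-1)^{-1}\leq\kappa .
\]
Exponential bounds for uniform sites in the square go back to Berger
\emph{et al.}\ \cite{bbbcr}. For uniform sites on the torus, Lichev and Mitsche
\cite{lm} have since obtained exponential bounds, concentration, the order of
the maximum degree and the local limit by other arguments.

\subsection{Geometric preferential attachment graph}

Fix an \emph{attractiveness function} $F:(0,\infty)\to(0,\infty)$. In the
geometric preferential attachment (GPA) graph, vertex $j$ sends its edge to a
random vertex $v_j$, starting from $v_1=0$. Each site $X_j$ is independent of
all earlier sites and choices. Writing
$\cF_j:=\sigma(X_0,\ldots,X_j,v_1,\ldots,v_{j-1})$, the rule for $j\geq2$ is
\begin{equation}\label{rule}
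\Pr[v_j=i\mid\cF_j]
=\frac{\deg_{j-1}(i)\,F(\|X_j-X_i\|)}
{\sum_{\ell<j}\deg_{j-1}(\ell)\,F(\|X_j-X_\ell\|)},\qquad 0\leq i<j .
\end{equation}

\subsection{Strong geometric regime}

Let $F_\gamma(z):=\exp\{(\log(1/z))^\gamma\}$ for $0<z<1$, and $F_\gamma(z):=1$
for $z\geq1$. The main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $F=F_\gamma$ with $\gamma>1$.
\begin{itemize}
\item[(i)] For any $\eps>0$ and $\nu>0$, a.s., for all large $n$,
\[
\max_{0\leq i\leq n}\deg_n(i)\leq(\log n)^{1+\eps}\leq\exp\{(\log n)^\nu\}.
\]
\item[(ii)] As $n\to\infty$, $\Pr[v_n=\eta(n)]\to1$ and
\begin{equation}\label{fewwrong}
n^{-1}\Exp\sum_{j=1}^n\1\{v_j\neq\eta(j)\}\to0 .
\end{equation}
For each $k\in\N$, $n^{-1}\NP_n(k)\to\rho_k$ in $L^1$, and
$n^{-1}\Exp\NP_n(k)\to\rho_k$.
\end{itemize}
\end{theorem}

In \cite[Theorem 2.3]{jw}, part (i) has the bound $\exp\{(\log n)^\nu\}$ for
$\nu\in(0,1)$ with $\nu>2-\gamma$, and part (ii) requires $\gamma>3/2$. That
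restriction arises from using (i) to prove (ii), a step that we avoid. The
extension to all $\gamma>1$ is \cite[Conjecture 2.5]{jw}. We have not found an
earlier proof of the conjecture, or another proof of the original theorem.

\subsection{Intermediate regime}

The same estimates apply to power-law attractiveness.

\begin{theorem}\label{thm:reject}
Let $F(z)=z^{-s}$ with $s>0$. Then $\Pr[v_n\neq\eta(n)]\geq c$ for all $n\geq2$.
In particular, the left-hand side of \eqref{fewwrong} has a positive lower limit.
\end{theorem}

\begin{theorem}\label{thm:stretched}
Let $F(z)=z^{-s}$ with $s>d$, and put $\alpha=1-d/s$. Then, for all $k\in\N$,
\[
\sup_{n\in\N}n^{-1}\Exp\NP_n(k)\leq C\re^{-ck^\alpha}
\quad\text{and}\quad
\limsup_{n\to\infty}n^{-1}\NP_n(k)\leq C\re^{-ck^\alpha}\ \text{a.s.}
\]
\end{theorem}

These contain Theorems 2.6 and 2.7 of \cite{jw}. The second of those has the
bound $C\re^{-k^\beta}$ for $0<\beta<\frac{s-d}{2s-d}$, and every such $\beta$
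is smaller than $\alpha$.

\section{Preliminaries}\label{sec:prelim}

All of the proofs use a parameter $t\geq1$ and the two radii
\[
r:=(tn)^{-1/d}\quad\text{and}\quad R:=(t/n)^{1/d}.
\]
Call $j\in\{1,\ldots,n\}$ \emph{regular} if $r<Z_j\leq R$, and \emph{irregular}
otherwise. The first lemma shows that irregular vertices are rare when $t$ is
large. It is standard; deterministic bounds on the lengths $Z_j$ go back to
Steele \cite{steele}.

\begin{lemma}\label{lem:scales}
At most $Cn/t$ indices $j$ have $Z_j>R$. Also, for $1\leq j\leq n$,
\[
\Pr[Z_j>R]\leq\frac{Cn}{jt}
\quad\text{and}\quad
\Pr[Z_j\leq r\mid X_0,\ldots,X_{j-1}]\leq\frac Ct .
\]
\end{lemma}

\begin{proof}
If some $Z_j$ exceeds $R$, then $R<\Delta$. The balls $B(X_j;R/2)$ with $Z_j>R$
are then disjoint subsets of $B(X_0;3\Delta/2)$, so there are at most
$(3\Delta/R)^d=(3\Delta)^dn/t$ of them. Thus $\sum_j\Pr[Z_j>R]\leq Cn/t$. The
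terms
\[
\Pr[Z_j>R]=\int\Pr[\|X_0-x\|>R]^j f(x)\ud x
\]
are nonincreasing in $j$, which gives the second claim. The conditional
probability in the third claim is at most $j\lambda\omega_dr^d$.
\end{proof}

Next is the packing lemma. For $L=1$, its closest precedent is the use in
\cite{lm} of `cubic nets', families of cubes each containing at most one child
of a given vertex. Balancing a large scale against a small one is also the plan
of the Voronoi cell arguments in \cite{bbbcr,jw}. Allowing $L>1$ is what lets
us handle the GPA graph.

\begin{lemma}\label{lem:pack}
For any $i\geq0$ and $L\geq1$, the number of regular $j>i$ with
$\|X_j-X_i\|\leq LZ_j$ is at most $(3L)^d\log\bigl((2L)^dt^2\bigr)$.
\end{lemma}

\begin{proof}
Take $X_i$ as the origin, and let $J$ be the set of indices being counted.
If $\ell<j$ are in $J$, then $\|X_j\|\leq LZ_j\leq L\|X_j-X_\ell\|$, so
\[
\|X_j\|+\|X_\ell\|\leq2\|X_j\|+\|X_j-X_\ell\|\leq3L\|X_j-X_\ell\| .
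\]
Hence the balls $B(X_j;\|X_j\|/(3L))$, $j\in J$, are disjoint. Since
$r<Z_j\leq\|X_j\|\leq LR$, they lie in the annulus $2r/3<\|y\|<4LR/3$. The
integral of $\|y\|^{-d}$ over this annulus is
\[
d\omega_d\log(2LR/r)=\omega_d\log\bigl((2L)^dt^2\bigr).
\]
Away from the origin, $\|y\|^{-d}$ has Laplacian $2d\|y\|^{-d-2}>0$, so its
average over each of the balls is at least its value at the centre. Each ball
therefore contributes at least $\omega_d(3L)^{-d}$ to the integral.
\end{proof}

Lastly, we record two familiar facts.

\begin{lemma}\label{lem:exp}
Let $\cG_1\subseteq\cdots\subseteq\cG_{n+1}$ be $\sigma$-algebras, and let
$A_j\in\cG_{j+1}$ be events with $\sum_{j=1}^n\Pr[A_j\mid\cG_j]\leq a$ a.s., for
a constant $a$. Then the number $Y$ of these events that occur satisfies
$\Exp[2^Y]\leq\re^a$.
\end{lemma}

\begin{proof}
With $p_j=\Pr[A_j\mid\cG_j]$, we have
$\Exp[2^{\1_{A_j}}\re^{-p_j}\mid\cG_j]=(1+p_j)\re^{-p_j}\leq1$. Successive
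conditioning gives $\Exp[2^Y\re^{-\sum_jp_j}]\leq1$.
\end{proof}

\begin{lemma}\label{lem:rewire}
Changing the recipients of $m$ edges changes $N_n(k)$ by at most $m$.
\end{lemma}

\begin{proof}
Each change lowers one degree and raises another, so it alters $N_n(k)$ by at
most $1$.
\end{proof}

\section{Proofs for the strong geometric regime}\label{sec:strong}

Keeping only the nearest neighbour's term in the denominator of \eqref{rule}
gives
\begin{equation}\label{onestep}
\Pr[v_j=i\mid\cF_j]\leq\deg_{j-1}(i)\,\frac{F(\|X_j-X_i\|)}{F(Z_j)},
\qquad j\geq2 .
\end{equation}
We control the ratio through the condition that, for some $s>d$ and $K\geq1$,
\begin{equation}\label{decay}
F(y)/F(z)\leq K(z/y)^s\quad\text{whenever }0<z\leq y\leq\Delta .
\end{equation}
If $\gamma>1$, then $F_\gamma$ satisfies \eqref{decay} for \emph{every} $s>d$,
with $K$ depending on $s$. Indeed, $z^sF_\gamma(z)$ is decreasing on some
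interval $(0,z_0]$, and lies between positive constants on $[z_0,\Delta]$.

The next lemma is the heart of Theorem~\ref{thm:main}. As in \cite{jw}, we begin
by excluding a near tie between the two closest predecessors. We then integrate
over the new site, as is done for power-law $F$ in \cite[\S5.2]{jw}, and finish
with the degree sum formula.

\begin{lemma}\label{lem:nearest}
If $F=F_\gamma$ with $\gamma>1$, then $\Pr[v_n\neq\eta(n)]\to0$.
\end{lemma}

\begin{proof}
Fix $s>d$, $t\geq1$ and $\theta>1$, and let
$E_n:=\{Z_n\leq R,\ W_n>\theta Z_n\}\in\cF_n$. A union bound over the labels of
the two closest predecessors gives
\[
\Pr[Z_n\leq R,\ W_n\leq\theta Z_n]
\leq n^2\cdot\lambda\omega_dR^d\cdot\lambda\omega_d(\theta^d-1)R^d .
\]
So, by Lemma~\ref{lem:scales},
$\Pr[E_n^{\mathrm c}]\leq C/t+Ct^2(\theta^d-1)$.

Since $\gamma>1$, we have $x^\gamma-(x-\log\theta)^\gamma\to\infty$ as
$x\to\infty$, and therefore
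\[
\delta_n:=\sup_{0<z\leq R}F(\theta z)/F(z)\to0\quad\text{as }n\to\infty .
\]
As $F$ is nonincreasing and satisfies \eqref{decay}, on $E_n$ every $i<n$ other
than $\eta(n)$ has
\[
\frac{F(\|X_n-X_i\|)}{F(Z_n)}
\leq\min\bigl\{\delta_n,\ KR^s\|X_n-X_i\|^{-s}\bigr\}.
\]
Insert this in \eqref{onestep}, sum over $i$, and integrate out $X_n$, which is
independent of the earlier sites and degrees. By \eqref{degsum} and $nR^d=t$,
\begin{align*}
\Pr[\{v_n\neq\eta(n)\}\cap E_n]
&\leq\Exp\sum_{i<n}\deg_{n-1}(i)\,\lambda\int_{\R^d}
\min\bigl\{\delta_n,\ KR^s\|x-X_i\|^{-s}\bigr\}\ud x\\
&\leq2\lambda t\int_{\R^d}\min\bigl\{\delta_n,\ K\|y\|^{-s}\bigr\}\ud y .
\end{align*}
This tends to $0$ by dominated convergence, because $s>d$. Hence
\[
\limsup_{n\to\infty}\Pr[v_n\neq\eta(n)]\leq C/t+Ct^2(\theta^d-1).
\]
Let $\theta\downarrow1$, and then $t\to\infty$.
\end{proof}

The following estimate gives both Theorem~\ref{thm:main}(i) and
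Theorem~\ref{thm:stretched}.

\begin{lemma}\label{lem:tail}
Suppose that \eqref{decay} holds, and put $\alpha=1-d/s$. Then for all
$n,k\in\N$,
\begin{equation}\label{tail}
\Exp\bigl[2^{\NP_n(k)/2}\bigr]\leq\exp\bigl\{Cn\re^{-ck^\alpha}\bigr\}
\quad\text{and}\quad
\Exp\NP_n(k)\leq Cn\re^{-ck^\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The second bound follows from the first by Jensen's inequality. Since
$\NP_n(k)\leq2n$, we may assume that $k$ exceeds a large constant. Take
$t=\exp\{ck^\alpha\}$, where $c\in(0,1/6]$ is chosen below.

Let $T$ be the number of irregular vertices. Call a vertex \emph{heavy} if it
receives at least $k-1$ edges by time $n$ and the first $k-1$ of them come from
regular vertices. Let $M$ be the number of heavy vertices. A vertex of degree at
least $k$ is heavy or receives an edge from an irregular vertex, so
$\NP_n(k)\leq T+M$. Lemmas~\ref{lem:scales} and~\ref{lem:exp}, the latter applied
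to the events $\{Z_j\leq r\}$, give $\Exp[2^T]\leq\re^{Cn/t}$. By the
Cauchy--Schwarz inequality, it remains to prove the same bound for $\Exp[2^M]$.

For $0\leq i<j\leq n$, let $A_{ij}$ be the event that $j$ is regular and sends
one of the first $k-1$ edges received by $i$. This requires
$\deg_{j-1}(i)\leq k$, so by \eqref{onestep} and \eqref{decay},
\[
\Pr[A_{ij}\mid\cF_j]\leq p_{ij}:=\1\{j\text{ regular}\}
\min\bigl\{1,\ Kk\,Z_j^s\,\|X_j-X_i\|^{-s}\bigr\}.
\]
(For $j=1$ this holds because the minimum is $1$.) If $p_{ij}>u$, where
$0<u<1$, then $j$ is counted in Lemma~\ref{lem:pack} with $L=(Kk/u)^{1/s}$. As
$d/s<1$, it follows that
\begin{align*}
\sum_{j=i+1}^np_{ij}=\int_0^1\#\{j:p_{ij}>u\}\ud u
&\leq3^d\int_0^1(Kk/u)^{d/s}\log\bigl(2^d(Kk/u)^{d/s}t^2\bigr)\ud u\\
&\leq C_0k^{d/s}(\log k+\log t),
\end{align*}
where $C_0$ depends only on $d$, $s$ and $K$. Now $k^{d/s}\log t=ck$. Fixing
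$c\leq1/(4C_0)$, we see that the sum is at most $k/2$ once $k$ is large.

Given $I\subseteq\{0,\ldots,n-1\}$, apply Lemma~\ref{lem:exp} to the events
$A_j=\bigcup_{i\in I,\,i<j}A_{ij}$, with $\cG_j=\cF_j$ and $a=k\,\#I/2$. If every
vertex of $I$ is heavy, then $(k-1)\#I$ of the $A_j$ occur. By Markov's
inequality this has probability at most $q^{\#I}$, where
\[
q:=2^{1-k}\re^{k/2}\leq2\re^{-k/6}\leq2/t .
\]
Since $2^M$ is the number of sets $I$ consisting of heavy vertices,
$\Exp[2^M]\leq(1+q)^n\leq\re^{2n/t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), choose $s$ so large that $\alpha(1+\eps)>1$, and take
$k=\lceil(\log n)^{1+\eps}\rceil$. By \eqref{tail},
$\Pr[\max_i\deg_n(i)\geq k]\leq\Exp\NP_n(k)$ is summable in $n$, and the
Borel--Cantelli lemma applies.

For (ii), Lemma~\ref{lem:nearest} gives the first assertion, and averaging gives
\eqref{fewwrong}. As in \cite{jw}, build the ONG on the same sites. By
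Lemma~\ref{lem:rewire},
\[
|\NP_n(k)-\NO_n(k)|\leq\sum_{j=1}^n\1\{v_j\neq\eta(j)\}.
\]
The remaining assertions follow from \eqref{fewwrong} and
Theorem~\ref{thm:ong}, whose proof in Section~\ref{sec:ong} does not use the
present section.
\end{proof}

\section{Proofs for the intermediate regime}

\begin{proof}[Proof of Theorem~\ref{thm:reject}]
Following \cite{jw}, we compare the two closest predecessors of $X_n$. Each of
the events
\[
\{Z_n\leq r\},\qquad\{W_n>R\},\qquad\{Z_n\leq R,\ \deg_{n-1}(\eta(n))>t^2\}
\]
has probability at most $C/t$. For the first, this is Lemma~\ref{lem:scales}.
For the second, consider two disjoint groups of $\lfloor n/2\rfloor$
predecessors to get $\Pr[W_n>R]\leq2\Pr[Z_{\lfloor n/2\rfloor}>R]$, and use the
same lemma. For the third, \eqref{degsum} shows that at most $2n/t^2$ vertices
have degree above $t^2$, and $X_n$ falls within distance $R$ of a given site
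with probability at most $\lambda\omega_dt/n$.

Fix $t$ so large that, with probability at least $1/2$, none of the three events
occurs. In that case the weight of $\eta(n)$ in \eqref{rule} is at most
$t^2(R/r)^s=t^{2+2s/d}$ times that of the second closest predecessor. Hence
$\Pr[v_n\neq\eta(n)]\geq\frac12(1+t^{2+2s/d})^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretched}]
Here \eqref{decay} holds with $K=1$, so \eqref{tail} gives the bound on
expectations. By \eqref{tail} and Markov's inequality,
\[
\Pr\bigl[\tfrac12(\log2)\NP_n(k)>Cn\re^{-ck^\alpha}+2\log n\bigr]\leq n^{-2},
\]
and the Borel--Cantelli lemma gives the almost-sure bound.
\end{proof}

\section{Proofs for the on-line nearest-neighbour graph}\label{sec:ong}

For the ONG, the tail bound can be read off from the packing lemma.

\begin{lemma}\label{lem:ongtail}
For all $n,k\in\N$, $\Exp\NO_n(k)\leq Cn\re^{-\kappa k}$.
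\end{lemma}

\begin{proof}
We may assume that $k$ is large enough that
$t:=2^{-d/2}\re^{\kappa(k-2)}\geq1$. By Lemma~\ref{lem:pack} with $L=1$, no
vertex receives more than $3^d\log(2^dt^2)=k-2$ edges from regular vertices.
So every vertex of degree at least $k$ receives an edge from an irregular
vertex. By Lemma~\ref{lem:scales}, the expected number of irregular vertices is
at most $Cn/t$.
\end{proof}

To identify the limit we use Poisson approximation near a typical site, the idea
behind the general theory of \cite{py,penrose}. No stabilization estimate is
needed, because Lemma~\ref{lem:scales} lets us discard the long edges.

\begin{lemma}\label{lem:mean}
For each $k\in\N$, $n^{-1}\Exp\NO_n(k)\to\rho_k$.
\end{lemma}

\begin{proof}
Fix $b\geq1$. Define $\xi_b(u;\cP)$ like $\xi(u;\cP)$, but counting only children
$(y,w)$ with $\|y\|\leq b$. It depends only on the points of $\cP$ in
$Q:=B(0;2b)\times[0,1]$, and it increases to $\xi(u;\cP)$ as $b\to\infty$.

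Let $X_0,\ldots,X_n$ arrive in the order of independent uniform times
$U_0,\ldots,U_n\in[0,1]$. This does not affect the law of $\NO_n(k)$, and it
makes the vertices exchangeable. Put
\[
\cP_n:=\{(n^{1/d}(X_j-X_0),U_j):1\leq j\leq n\}.
\]
The vertex at $X_0$ has degree $\xi_b(U_0;\cP_n)$ unless it arrives first or
receives an edge longer than $bn^{-1/d}$. By Lemma~\ref{lem:scales} with
$t=b^d$, at most $1+Cnb^{-d}$ vertices are exceptional in one of these ways.
Hence
\begin{equation}\label{truncate}
\left|\frac{\Exp\NO_n(k)}{n+1}-\Pr[\xi_b(U_0;\cP_n)\geq k]\right|
\leq\frac1n+Cb^{-d}.
\end{equation}

Given $X_0=x$, the $n$ points of $\cP_n$ are independent, each with density
$n^{-1}f(x+n^{-1/d}y)$ at $(y,w)$. For almost every value $x$ of $X_0$ we have
$f(x)>0$ and, by Lebesgue's differentiation theorem,
$f(x+n^{-1/d}y)\to f(x)$ in $L^1(Q)$. The binomial number of points in $Q$ thus
has a Poisson limit. Given their number, these points are independent, with a
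common density that tends in $L^1$ to the uniform one. So $\cP_n\cap Q$ converges
in total variation to a Poisson process of rate $f(x)$ on $Q$. Rescaling space by
$f(x)^{1/d}$ and integrating over $x$, we obtain
\[
\lim_{n\to\infty}\Pr[\xi_b(U_0;\cP_n)\geq k]
=\int\Pr\bigl[\xi_{bf(x)^{1/d}}(U;\cH)\geq k\bigr]f(x)\ud x .
\]
The right-hand side increases to $\rho_k$ as $b\to\infty$, and \eqref{truncate}
completes the proof.
\end{proof}

We now state the two textbook results that we need. The \emph{Efron--Stein
inequality} \cite[Theorem 3.1]{blm} says that if $Y$ is a square-integrable
function of independent variables $X_0,\ldots,X_n$, and $Y^{(i)}$ is obtained on
replacing $X_i$ by an independent copy, then
\[
\Var Y\leq\frac12\sum_{i=0}^n\Exp\bigl[(Y-Y^{(i)})^2\bigr].
\]
\emph{Mecke's formula} \cite[Chapter 4]{lp} says that, for measurable $h\geq0$,
\[
\Exp\sum_{p\in\cH}h(p,\cH\setminus\{p\})=\int_{\R^d\times[0,1]}\Exp\,h(p,\cH)\ud p .
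\]
Resampling a site, and obtaining the lower bound from the logarithmic mean
degree of an early vertex, are both ideas used in \cite{jw}, the second
following \cite{bbbcr}. Here monotonicity in $n$ and Jensen's inequality shorten
the respective arguments.

\begin{proof}[Proof of Theorem~\ref{thm:ong}]
\emph{Convergence.} Resample $X_i$, and write $\deg_n'(i)$ for the new degree of
$i$. An edge can change its recipient only if it is incident to $i$ in the old
or the new graph. By Lemma~\ref{lem:rewire}, $\NO_n(k)$ changes by at most
$\deg_n(i)+\deg_n'(i)$. These two degrees have the same law, so the Efron--Stein
inequality and Lemma~\ref{lem:ongtail} give
\[
\Var\NO_n(k)\leq2\sum_{i=0}^n\Exp[\deg_n(i)^2]
=2\sum_{\ell\geq1}(2\ell-1)\,\Exp\NO_n(\ell)\leq Cn .
\]
By Lemma~\ref{lem:mean}, Chebyshev's inequality and the Borel--Cantelli lemma,
$n^{-1}\NO_n(k)\to\rho_k$ a.s.\ along the perfect squares. Since $\NO_n(k)$ is
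nondecreasing in $n$, the whole sequence converges a.s. It is bounded by $2$, so
it also converges in $L^1$.

\emph{Properties of the limit.} By definition, $\rho_k$ is nonincreasing and
$\rho_1=1$. The upper bound in \eqref{rhobounds} follows from
Lemmas~\ref{lem:ongtail} and~\ref{lem:mean}. By Mecke's formula,
\[
\Exp\,\xi(u;\cH)=1+\int_u^1\!\int_{\R^d}\re^{-w\omega_d\|y\|^d}\ud y\ud w
=1+\log(1/u).
\]
Integrating over $u$ gives $\sum_k\rho_k=2$. Writing $x^+=\max\{x,0\}$ and
applying Jensen's inequality conditionally on $U$, we also get, for $k\in\N$,
\[
\sum_{\ell>k}\rho_\ell=\Exp\bigl[(\xi(U;\cH)-k)^+\bigr]
\geq\int_0^1\bigl(1+\log(1/u)-k\bigr)^+\ud u=\re^{1-k}.
\]
By the upper bound, there is $m\in\N$ such that
$\sum_{\ell>mk}\rho_\ell\leq\re^{-k}$ for all $k\in\N$. Hence
$mk\rho_k\geq(\re-1)\re^{-k}$, which is the lower bound in \eqref{rhobounds}.

\emph{Maximum degree.} For $k=\lceil(3/\kappa)\log n\rceil$,
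Lemma~\ref{lem:ongtail} gives
\[
\Pr\bigl[\max_i\deg_n(i)\geq k\bigr]\leq\Exp\NO_n(k)\leq Cn^{-2},
\]
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\end{document}
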